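# Entire space-like submanifolds with parallel mean curvature and the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an entire space-like submanifold of pseudo-Euclidean space with parallel mean curvature is a plane unless it is asymptotic to the light cone in at least two directions. Nothing is assumed about the Gauss map, and the codimension is arbitrary. We also determine which horoballs of the pseudo-Grassmannian can contain the Gauss image of a non-planar example, and we prove a sharp Heinz type inequality with its equality case.

## 1. Introduction

By the work of Calabi [C] and Cheng–Yau [C-Y], an entire space-like hypersurface of Minkowski space with zero mean curvature is a hyperplane. For nonzero constant mean curvature there are many entire examples, so a Bernstein theorem needs a condition at infinity.

For hypersurfaces the situation is well understood. Treibergs [T] showed that the examples are convex, and Choi–Treibergs [Cho-Tr] described their Gauss images in terms of their asymptotic null directions, of which there are at least two. See [B-S-S] for the classification. A Gauss image that is bounded [X1], or contained in a horoball [X-Y], [C-S-Z], forces a hyperplane.

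Much less is known in higher codimension, where convexity is not available. Let $M$ be a space-like $m$-submanifold of $\mathbb R^{m+n}_n$ that is closed in the Euclidean topology and has parallel mean curvature $H$. It is the graph of a map $f:\mathbb R^m\to\mathbb R^n$ with $\|df\|<1$. Jost and Xin [J-X], following [X2], proved that $M$ is a plane if its Gauss map is bounded, that is, if $\sup\|df\|<1$. Dong [D] weakened this hypothesis to
$$
*\Omega:=\det(I-df^{T}df)^{-1/2}=o(|x|).
$$
To our knowledge this is the best result so far in general dimension and codimension. Related inequalities are in [S], [L-S] and [H-K-K-T]. All these results restrict the derivative of $f$.

Our main result restricts only the size of $f$. We show that if $H\neq0$, then for all $R>0$
$$
\max_{|x|=R}|f(x)-f(0)|\ \ge\ R-4R\,(m|H|R)^{-\frac{2}{m+1}} .\tag{1.1}
$$
In particular $f$ is affine as soon as $\limsup_{|x|\to\infty}|f(x)|/|x|<1$. From (1.1) we obtain a necessary and sufficient condition (Theorem 4.2): *$M$ is a plane if and only if it has at most one asymptotic null direction.* The cylinder $\mathbb H^1\times\mathbb R^{m-1}$ has exactly two.

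We also bring the two known kinds of conditions on the Gauss map into optimal form. In Dong's theorem, $*\Omega$ is the product of the hyperbolic cosines of all the angles between $M$ and $\mathbb R^m$. We show that the largest angle suffices, find the best constant, and prove that only the hyperboloid attains it (Theorem 4.3). The horoball theorem, stated for all horoballs, is false when $m,n\ge2$. We show that it holds precisely for the horoballs of full rank (Theorem 4.5).

Two facts lead to (1.1). The first is a sharp bound for the second fundamental form, which shows that points close in $M$ are joined by chords of small pseudo-length. The second is that the mean curvature vector generates a flow on $M$ that has speed at most one and expands the Lebesgue measure of $\mathbb R^m$ exponentially. Together they produce long, almost null chords.

We do not expect the error term in (1.1) to be optimal. The natural bound is $1/|H|$. In §5 we prove this bound for surfaces, and in all dimensions under a convexity assumption. We have not proved it in general.

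## 2. Estimates of the second fundamental form and the Gauss map

Write $\mathbb R^{m+n}_n=\mathbb R^m\times\mathbb R^n$ with $\langle (x,y),(x',y')\rangle=x\cdot x'-y\cdot y'$, and let $\pi$ be the projection to $\mathbb R^m$. Let $M$ be a connected space-like $m$-submanifold with position vector $X$ and intrinsic distance $d$. We call $M$ *closed* if it has no boundary and is closed in the Euclidean topology.

If $M$ is closed, the metric induced on it by the Euclidean one is complete, and $\pi$ shrinks this metric by a factor of at most $\sqrt2$. So $\pi|_M$ is a covering, and $M$ is the graph of a 1-Lipschitz map $f:\mathbb R^m\to\mathbb R^n$. We identify $M$ with $\mathbb R^m$ by $\pi$.

The normal bundle carries the positive definite metric $(\cdot,\cdot)=-\langle\cdot,\cdot\rangle$. Let $B$ be the second fundamental form, and define $A_\eta$ by $\langle A_\eta v,w\rangle=(B(v,w),\eta)$. The ambient derivative of a normal field is then $D_v\eta=A_\eta v+\nabla^\perp_v\eta$. For orthonormal tangent and normal frames $\{e_i\}$ and $\{\eta_s\}$ put
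$$
A_s=A_{\eta_s},\qquad B_{sij}=\langle A_se_i,e_j\rangle,\qquad H=\tfrac1m\operatorname{tr}B,\qquad h=m|H| .
$$
Throughout, $H$ is parallel, so $h$ is constant. The Gauss equation and the Simons identity read
$$
\operatorname{Ric}=\sum_sA_s^2-mA_H\ge-\tfrac14h^2,\tag{2.1}
$$
$$
(\Delta B,\eta)=\sum_s\operatorname{tr}(A_\eta A_s)A_s+\sum_s[A_s,[A_s,A_\eta]]-mA_HA_\eta .\tag{2.2}
$$

We use two published results: *if $M$ is closed and $H$ is parallel, then $M$ is complete* [J-X, Theorem 3.3], *and $|B|$ is bounded on $M$* ([X2]; let $a\to\infty$ in [J-X, (2.9)]).

Fix $x_0\in M$ and put $\rho_T=(T^2+d(x_0,\cdot)^2)^{1/2}$ for $T>0$. By (2.1) and the Laplacian comparison theorem,
$$
|\nabla\rho_T|\le1,\qquad \Delta\rho_T\le \frac mT+\frac{\sqrt{m-1}}2\,h .\tag{2.3}
$$
On the cut locus this holds in the sense of upper barriers, which suffices for the maximum principle.

Bounds for the full norm of $B$ go back to Ishihara and others; see [M-T] for recent results and references. We need a sharp bound for the operator norm. We get it by maximizing over the unit tangent bundle, a device familiar from pinching theorems such as [G].

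**Proposition 2.1.** *If $M$ is closed and has parallel mean curvature, then $|B(v,w)|\le h|v||w|$ for all tangent vectors $v,w$.*

*Proof.* Let $\kappa(x)$ be the maximum of $(B(v,v),\eta)$ over unit tangent vectors $v$ and unit normal vectors $\eta$ at $x$. Then $\kappa$ is continuous and bounded, and $|B(v,w)|\le\kappa|v||w|$.

Let the maximum at $x$ be attained at $(e_1,\eta)$. Then $B(e_1,e_1)=\kappa\eta$. Moreover $e_1$ belongs to an orthonormal eigenbasis $\{e_j\}$ of $A_\eta$, with eigenvalues $\mu_j\le\mu_1=\kappa$. Extend $e_1$ and $\eta$ by parallel transport along the geodesics from $x$, and put $\varphi=(B(e_1,e_1),\eta)$. Then $\varphi\le\kappa$, with equality at $x$. By (2.2), at $x$,
$$
\Delta\varphi=\kappa|A_\eta|^2+2\sum_{s,j}(\kappa-\mu_j)B_{s1j}^2-m\kappa^2(H,\eta)\ \ge\ \kappa^2(\kappa-h).
$$
For $\varepsilon>0$ the function $\kappa-\varepsilon\rho_1$ has a maximum at some point $x_\varepsilon$, and $\kappa(x_\varepsilon)\to\sup\kappa$ as $\varepsilon\to0$. The corresponding function $\varphi-\varepsilon\rho_1$ has a local maximum there. So (2.3) gives $\kappa^2(\kappa-h)\le C\varepsilon$ at $x_\varepsilon$, and therefore $\sup\kappa\le h$. ∎

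Equality occurs on $\mathbb H^1\times\mathbb R^{m-1}$. For $h=0$ we recover [J-X, Theorem 4.2]: *a closed $M$ with $H=0$ is a plane.*

For $x,x'\in M$ put $z(x,x')=|x-x'|^2-|f(x)-f(x')|^2\ge 0$.

**Corollary 2.2.** *If $M$ is closed and has parallel mean curvature $H\ne0$, then*
$$
z(x,x')\le h^{-2}e^{h\,d(x,x')} .\tag{2.4}
$$

*Proof.* Let $c:[0,d]\to M$ be a minimizing unit speed geodesic from $x$ to $x'$. Fix $t$, and split the constant vector $\ell=c'(t)$ along $c$ as $\ell^\top+\ell^\perp$. Then
$$
|\ell^\top|^2=1+|\ell^\perp|^2,\qquad \nabla^\perp_{c'}\ell^\perp=-B(c',\ell^\top).
$$
By Proposition 2.1, $|\ell^\perp|\le\sinh (h|s-t|)$ at $c(s)$. Hence $\langle c'(s),c'(t)\rangle\le|\ell^\top|\le\cosh h(s-t)$. Integrating in $s$ and $t$ gives $z\le2h^{-2}(\cosh hd-1)$. ∎

We turn to the Gauss map $\gamma:M\to\mathbf G^n_{m,n}$, whose target is the symmetric space of space-like $m$-planes. Let $r=\min(m,n)$. Two planes have hyperbolic angles $\theta_1\ge\dots\ge\theta_r\ge0$, and their distance is $(\sum\theta_i^2)^{1/2}$.

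In a suitable Lorentzian basis $\varepsilon_1,\dots,\varepsilon_{m+n}$, and with a suitable constant speed, any geodesic ray has the form
$$
P_t=\operatorname{span}\{\cosh(a_it)\,\varepsilon_i+\sinh(a_it)\,\varepsilon_{m+i}\ (i\le r),\quad \varepsilon_i\ (r<i\le m)\},
$$
with $1=a_1\ge\dots\ge a_r\ge0$. We put $a_i=0$ for $i>r$. The ray and its horoballs have **full rank** if $a_r>0$. This is automatic when $n=1$.

Let $\ell_i=\varepsilon_i+\varepsilon_{m+i}$ for $i\le r$. These vectors span a totally isotropic subspace, so their orthogonal projections $\ell_i^P$ to any space-like $m$-plane $P$ are independent. Define
$$
\beta_k(P)=\log|\ell_1^P\wedge\dots\wedge\ell_k^P|,\qquad \beta=\sum_{k=1}^r(a_k-a_{k+1})\beta_k .
$$

It is standard that $\beta/|a|$ is the Busemann function of the ray. We recall the reason. Each $P$ defines a Euclidean norm $\|v\|_P^2=|v^P|^2+|v-v^P|^2$. If $\theta_i$ are the angles between $P$ and $P_t$, then $e^{\theta_1+\dots+\theta_k}$ is the largest $P$-norm of a $k$-vector of $P_t$-norm one. The vectors $2^{-1/2}e^{\pm a_it}(\varepsilon_i\pm\varepsilon_{m+i})$, together with the remaining basis vectors, are $P_t$-orthonormal. Hence $\theta_i=a_it+O(1)$ as $t\to\infty$, and
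$$
\theta_1+\dots+\theta_k=(a_1+\dots+a_k)t+\beta_k(P)+o(1)\quad\text{whenever }a_k>a_{k+1}.
$$
Summation by parts gives $\operatorname{dist}(P,P_t)=|a|t+\beta(P)/|a|+o(1)$.

We write $\beta$ also for $\beta\circ\gamma$. In higher codimension $\Delta\beta$ can vanish although $H\ne0$. The next estimate shows that, for a ray of full rank, the gradient makes up for this.

**Proposition 2.3.** *On any space-like $m$-submanifold with parallel mean curvature,*
$$
\Delta\beta+|\nabla\beta|^2\ \ge\ a_r^2\,m|H|^2 .\tag{2.5}
$$

*Proof.* For a constant vector $\ell$, the Codazzi equation and $\nabla^\perp H=0$ give
$$
\nabla_v\ell^\top=-A_{\ell^\perp}v,\qquad \Delta\ell^\top=\sum_sA_s^2\,\ell^\top .
$$
Fix a point. A constant triangular change of the $\ell_i$ alters each $\beta_k$ only by a constant. So we may assume that $\ell_i=e_i+\eta_i$ there, with $e_1,\dots,e_r$ orthonormal tangent vectors. By isotropy the normal vectors $\eta_1,\dots,\eta_r$ are orthonormal too. Complete both families to orthonormal bases.

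At this point the Gram matrix $\Gamma_{pq}=\langle\ell_p^\top,\ell_q^\top\rangle$ satisfies
$$
\Gamma_{pq}=\delta_{pq},\qquad e_j\Gamma_{pq}=-B_{pqj}-B_{qpj},\qquad \tfrac12\Delta\Gamma_{pp}=\sum_{i,j}B_{pij}^2+\sum_{s,j}B_{spj}^2 .
$$
Since $\beta_k=\frac12\log\det(\Gamma_{pq})_{p,q\le k}$, we obtain $e_j\beta=-\sum_{i\le r}a_iB_{iij}$ and
$$
\Delta\beta=\sum_{s,i,j}(a_s+a_i)B_{sij}^2-\frac12\sum_{s,i\le r}\sum_j\min(a_s,a_i)\,(B_{sij}+B_{isj})^2 .
$$
Set $B_{sij}=0$ when an index is out of range. The terms with $s=i$ cancel, and so
$$
\Delta\beta=\sum_{s<i}\sum_jQ(s,i,j),
$$
where
$$
Q(s,i,j)=\max(a_s,a_i)\,(B_{sij}^2+B_{isj}^2)-2\min(a_s,a_i)\,B_{sij}B_{isj}.
$$
The quantity $Q$ is nonnegative and symmetric in $s,i$. Since $a_s,a_i\le1$,
$$
Q(s,i,j)\ge\max(a_s,a_i)\,Q(s,i,j)\ge(a_sB_{sij}-a_iB_{isj})^2 .
$$

Let $H_s=(H,\eta_s)$. For $s\le r$ we have
$$
a_s\,mH_s=-e_s\beta+\sum_{i\le m,\ i\ne s}(a_sB_{sii}-a_iB_{isi}).
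$$
The right side has $m$ terms. By the Schwarz inequality,
$$
a_r^2\,mH_s^2\le(e_s\beta)^2+\sum_{i\le m,\ i\ne s}Q(s,i,i).
$$
If $s>r$, then $r=m$ and $Q(s,i,i)=a_iB_{sii}^2\ge a_r^2B_{sii}^2$ for $i\le m$. In this case $a_r^2\,mH_s^2\le\sum_{i\le m}Q(s,i,i)$.

Now sum over $s$. Different ordered pairs $(s,i)$ give different terms $Q(s,i,i)$ of $\Delta\beta$, and (2.5) follows. ∎

## 3. A volume expanding flow

Let $M$ be the space-like graph of a map $f$ over a domain in $\mathbb R^m$, with parallel mean curvature $H\ne0$. Put
$$
\nu=H/|H|=(F,G),\qquad A=A_\nu .
$$
We regard $F$ as a vector field on the domain, and $W=(F,df(F))$ is the corresponding tangent field on $M$. Define $\theta\ge0$ by $\tanh\theta=\|df\|$. This is the largest angle between the tangent plane and $\mathbb R^m$.

**Lemma 3.1.** *The Jacobian matrix $DF$ is conjugate to $A$, and*
$$
\operatorname{div}_{\mathbb R^m}F=h,\qquad |F|\le\sinh\theta,\qquad \langle W,W\rangle\le1 .
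$$

The divergence formula is equivalent to [D, (13)], where Chern's method is adapted to this setting. The last inequality is what allows us to dispense with gradient assumptions.

*Proof.* Since $\nu$ is parallel, $D_v\nu=Av$. Thus $DF=d\pi\circ A\circ(d\pi|_{TM})^{-1}$, which has trace $h$.

That $\nu$ is a unit normal means $F=df^TG$ and $|G|^2=1+|F|^2$. Hence $|F|^2\le\tanh^2\theta\,(1+|F|^2)$, which is the second claim.

Finally, $W=\nu-Z$ with $Z=(0,G-df(F))$. From $\langle W,\nu\rangle=0$ we get $\langle Z,\nu\rangle=-1$. Therefore $\langle W,W\rangle=1+\langle Z,Z\rangle\le1$. ∎

**Proposition 3.2.** *Let $M$ be closed with parallel mean curvature $H\neq0$. For every $p\in\mathbb R^m$ and $0<\varepsilon<R$ there are points $x,x'$ with $|x-p|\le\varepsilon$ and $|x'-p|=R$ such that*
$$
d(x,x')\le|H|^{-1}\log(R/\varepsilon),\qquad z(x,x')\le h^{-2}(R/\varepsilon)^m .
$$

*Proof.* Since $M$ is complete and $|W|\le1$, the flow $\Phi_t$ of $W$ exists for all time, and $d(x,\Phi_t(x))\le t$ for $t\geq 0$. Viewed in $\mathbb R^m$ it is the flow of $F$, so it multiplies Lebesgue measure by $e^{ht}$.

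At time $t=|H|^{-1}\log(R/\varepsilon)$, the image of the closed ball $\{|x-p|\le\varepsilon\}$ is a compact set with the volume of a ball of radius $R$. It cannot lie inside the open ball $\{|x-p|<R\}$. So some orbit starting in the small ball meets the sphere $\{|x-p|=R\}$ by time $t$. This proves the first inequality, and the second follows from (2.4). ∎

## 4. Bernstein type theorems

We begin with the estimate announced in (1.1).

**Theorem 4.1.** *Let $M=\operatorname{graph}f$ be a closed space-like $m$-submanifold of $\mathbb R^{m+n}_n$ with parallel mean curvature. If $M$ is not a plane, then $H\ne0$, and for all $p\in\mathbb R^m$ and $R>0$*
$$
\max_{|x-p|=R}|f(x)-f(p)|\ \ge\ R-4\,(m|H|)^{-\frac2{m+1}}R^{\frac{m-1}{m+1}} .\tag{4.1}
$$

*Proof.* Proposition 2.1 shows that $H\ne0$. We may take $p=0$ and $f(0)=0$. Put $\delta=(hR)^{-2/(m+1)}$, so that the right side of (4.1) is $R(1-4\delta)$. We may assume $\delta<1/4$.

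Proposition 3.2 with $\varepsilon=\delta R$ gives points with $|x|\le\delta R$, $|x'|=R$ and
$$
z(x,x')\le h^{-2}\delta^{-m}=\delta R^2 .
$$
Since $|x'-x|\ge(1-\delta)R$,
$$
|f(x')-f(x)|\ge|x'-x|-\frac{z(x,x')}{|x'-x|}\ge(1-\delta)R-\frac{\delta R}{1-\delta}\ge(1-3\delta)R .
$$
Also $|f(x)|\le\delta R$. Hence $|f(x')|\ge(1-4\delta)R$. ∎

An *asymptotic null direction* of $M$ is a null vector of the form
$$
\lim_{j\to\infty}\frac{(x_j,f(x_j))}{|x_j|},\qquad |x_j|\to\infty .
$$
Let $L(M)$ be the set of these vectors. If the Gauss map is bounded, then $f$ has Lipschitz constant less than one and $L(M)$ is empty. The following theorem therefore contains [J-X, Theorem 4.1].

**Theorem 4.2.** *Let $M$ be a closed space-like $m$-submanifold of $\mathbb R^{m+n}_n$ with parallel mean curvature. Then $M$ is a plane if and only if $L(M)$ has at most one element. More precisely, if $M$ is not a plane, there are $\ell,\ell'\in L(M)$ whose sum is time-like or zero.*

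*Proof.* For a plane, $L(M)$ is empty. Suppose that $M$ is not a plane. As in [T], we blow down. Choose $R_k\to\infty$ such that $f_k(x)=f(R_kx)/R_k$ converges locally uniformly to a 1-Lipschitz map $f_\infty$, and let $M_\infty$ be its graph.

*Every point of $M_\infty$ is the origin of a null ray in $M_\infty$.* Fix $p\in\mathbb R^m$ and $T>0$. Apply (4.1) with centre $R_kp$ and radius $R_kT$, and let $k\to\infty$. This gives a unit vector $\xi_T$ with
$$
|f_\infty(p+T\xi_T)-f_\infty(p)|=T .
$$
A 1-Lipschitz map into Euclidean space is affine on such a segment. Letting $T\to\infty$ along a subsequence, we find unit vectors $\xi,\omega$ with
$$
f_\infty(p+t\xi)=f_\infty(p)+t\omega\qquad(t\ge0).\tag{4.2}
$$

*Whenever (4.2) holds, $\ell=(\xi,\omega)$ lies in $L(M)$.* Indeed, take $x_j=R_{k(j)}(p+j\xi)$, with $k(j)$ so large that $R_{k(j)}\ge 1$ and $|f_{k(j)}-f_\infty|\le1$ at $p+j\xi$.

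Let $Y_0+t\ell$ be a null ray in $M_\infty$, and let $Y\in M_\infty$. Then $\langle Y-Y_0-t\ell,\,Y-Y_0-t\ell\rangle\ge0$ for all $t\ge0$. Hence
$$
\langle Y-Y_0,\ell\rangle\le0\qquad(Y\in M_\infty).\tag{4.3}
$$
Letting $Y$ run along another null ray, with direction $\ell'$, gives $\langle\ell,\ell'\rangle\le0$. If this is negative for some pair of rays, then $\ell+\ell'$ is time-like and we are done.

Otherwise the directions of all null rays span a totally isotropic subspace. It has the form $\{(\xi,\iota\xi):\xi\in U\}$, where $U\subset\mathbb R^m$ is a subspace and $\iota:U\to\mathbb R^n$ is a linear isometry. Define
$$
S:U\to U,\qquad S(x)=x-\iota^{T}f_\infty(x).
$$
This map is continuous and monotone, hence maximal monotone. By Minty's theorem on near convexity [R-W, Theorem 12.41], there is a convex set $C$ with $C\subset S(U)\subset\overline C$.

Choose $p\in U$ with $S(p)$ in the relative interior of $C$, and let $\ell=(\xi,\iota\xi)$ be the direction of a null ray from $(p,f_\infty(p))$. By (4.3), $S(x)\cdot\xi\le S(p)\cdot\xi$ for all $x\in U$. A linear function that attains its maximum over $C$ at a relative interior point is constant on $C$. So $S(x)\cdot\xi$ is constant on $U$.

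Taking $x=p-t\xi$ gives $(f_\infty(p-t\xi)-f_\infty(p))\cdot\iota\xi=-t$. Since $f_\infty$ is 1-Lipschitz, this forces $f_\infty(p-t\xi)=f_\infty(p)-t\,\iota\xi$ for $t\ge0$. Thus both $\ell$ and $-\ell$ lie in $L(M)$. ∎

We now return to conditions on the Gauss map. The first result is local. For $n=1$ the inequality is known [S], [H-K-K-T].

**Theorem 4.3.** *Let $f$ be smooth on the closed ball $D_R=\{|x|\le R\}\subset\mathbb R^m$, and let its graph be space-like with parallel mean curvature $H\ne0$. Then*
$$
\max_{|x|=R}\frac{\|df\|}{\sqrt{1-\|df\|^2}}\ \ge\ |H|R .\tag{4.4}
$$
*Equality holds if and only if $f(x)=y_0+\sqrt{|H|^{-2}+|x|^2}\;\omega$ for constant vectors $y_0,\omega\in\mathbb R^n$ with $|\omega|=1$.*

*Proof.* The left side is $\max_{\partial D_R}\sinh\theta$. By Lemma 3.1,
$$
m|H|\operatorname{vol}(D_R)=\int_{\partial D_R}F\cdot\frac xR\ \le\ \frac mR\operatorname{vol}(D_R)\max_{\partial D_R}\sinh\theta .
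$$
This is (4.4). For the hyperboloid, $\sinh\theta=|H||x|$, so equality holds.

Conversely, suppose that equality holds, and rescale so that $|H|=1$. Then $F=x$ and $|F|=\sinh\theta$ on $\partial D_R$. The field $V=F-x$ is divergence free and vanishes on $\partial D_R$. Therefore
$$
0=\int_{D_R}\operatorname{div}(DV\cdot V)=\int_{D_R}\operatorname{tr}\big((DV)^2\big)=\int_{D_R}|A-I|^2 .
$$
So $A=I$ and $\nu-X$ is constant. Its $\mathbb R^m$-component vanishes, and after a vertical translation we have $\nu=X$. Consequently
$$
\Delta X=mX,\qquad f=\sigma\phi,\qquad \sigma=\sqrt{1+|x|^2},\qquad |\phi|=1 .
$$

On $\partial D_R$ the equality $|F|=\sinh\theta$ says that $G=f$ is an eigenvector of $df\,df^T$ with eigenvalue $\|df\|^2=R^2/\sigma^2$. Hence $df(x)=R^2f/\sigma^2$ there, which means $W\phi=0$. It also gives $W=X-(0,f/\sigma^2)$. Since $|f|$ is constant on $\partial D_R$, this vector is orthogonal to the boundary of $M$. Thus $\phi$ has zero conormal derivative.

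Put $u=f\cdot\phi(0)$. The inequality $|f(x)-f(0)|\le|x|$ gives $u\ge1$. From $\Delta f=mf$ we get
$$
\Delta u=mu,\qquad \Delta\sigma=m\sigma+\sigma|\nabla\phi|^2 .
$$
As $u/\sigma$ has zero conormal derivative, Green's formula yields
$$
\int_Mu\sigma|\nabla\phi|^2=\int_M(u\Delta\sigma-\sigma\Delta u)=0 .
$$
Hence $\phi$ is constant. ∎

**Corollary 4.4.** *A closed space-like $m$-submanifold with parallel mean curvature is a plane if*
$$
\liminf_{R\to\infty}\ R^{-1}\max_{|x|=R}(1-\|df\|^2)^{-1/2}=0 .
$$

*Proof.* By (4.4), $H=0$. Now apply Proposition 2.1. ∎

This contains Dong's theorem, since $\cosh\theta\le *\Omega$. When $m,n\ge2$ the hypothesis is weaker than his, because $*\Omega$ can be as large as $(\cosh\theta)^r$.

**Theorem 4.5.** *A horoball of $\mathbf G^n_{m,n}$ contains the Gauss image of a closed non-planar space-like $m$-submanifold with parallel mean curvature if and only if it is not of full rank. Moreover, for a ray of full rank, every such submanifold satisfies*
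$$
\limsup_{x\to\infty}\frac{\beta(\gamma(x))}{d(x_0,x)}\ \ge\ \frac{a_r^2\,|H|}{\sqrt m}>0 .\tag{4.5}
$$

*Proof.* Let $a_r>0$ and let $M$ be non-planar, so that $H\ne0$. Suppose that the upper limit is less than some $\delta$ with $0<\delta<a_r^2|H|/\sqrt m$. Then $\beta-\delta\rho_T$ attains a maximum on $M$ for every $T$. Apply (2.3) and (2.5) at the maximum point and let $T\to\infty$. This gives
$$
a_r^2\,m|H|^2\le\delta^2+\frac{m\sqrt{m-1}}2|H|\,\delta<a_r^2\,m|H|^2\Big(\frac1{m^2}+\frac12\sqrt{1-\frac1m}\,\Big).
$$
The last bracket is at most one for every $m\ge1$, which is a contradiction. So (4.5) holds, and $\beta\circ\gamma$ is unbounded above.

Now let $a_r=0$. Starting the ray on the boundary of the given horoball, we may write the horoball as $\{\beta\le0\}$. Consider the cylinder
$$
M=\Big\{\sinh t\;\varepsilon_r+\cosh t\;\varepsilon_{m+r}+\sum_{i\le m,\ i\ne r}x_i\varepsilon_i\ :\ t,x_i\in\mathbb R\Big\}.
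$$
It is closed and has nonzero parallel mean curvature. On it $\ell_i^\top=\varepsilon_i$ for $i<r$, so $\beta_k\circ\gamma=0$ for $k<r$. The coefficient of $\beta_r$ in $\beta$ is $a_r=0$. Hence $\beta\circ\gamma=0$. ∎

**Remarks.** 1. For $n=1$, Theorem 4.2 follows from [T] and [Cho-Tr], and the first assertion of Theorem 4.5 is the horoball theorem of [X-Y] and [C-S-Z]. See also [X-Y] for surfaces with parallel mean curvature.

2. For $m=n$ and $a=(1,\dots,1)$ we have $e^{\beta\circ\gamma}=\det(I-df)\,{*\Omega}$ in the standard basis. So $f$ is affine if this single function is bounded above.

## 5. Final remarks

The hyperboloid suggests that the error term in (4.1) should be at most $1/|H|$, at least when the horizontal plane is tangent to $M$ at $p$. We can prove this under a convexity assumption.

**Proposition 5.1.** *Let $M=\operatorname{graph}f$ be closed with parallel mean curvature $H\ne0$, and choose coordinates so that $f(0)=0$ and $df(0)=0$. Assume that $A_H\ge0$. This assumption holds automatically if $m\le2$ or $n=1$. Then*
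$$
\max_{|x|=R}|f(x)|\ \ge\ R-\frac1{|H|}\qquad\text{for all }R>0,\tag{5.1}
$$
*and the constant $1/|H|$ is best possible.*

*Proof.* By Proposition 2.1 the eigenvalues of $A$ are at most $h$, and their sum is $h$. So $A\ge0$ when $m\le2$. For $n=1$ this is the convexity theorem of [T].

Fix $t>1/|H|$, and put $q=-t\nu(0)$ and $u=\frac12\langle X-q,X-q\rangle$. Then
$$
\Delta u=m+h\langle X-q,\nu\rangle,\qquad \nabla\Delta u=hA\nabla u,\qquad \Delta u(0)=m-ht<0 .
$$
Choose a small closed ball $E$ around $0$ on which $\Delta u\le-\delta<0$.

Suppose that all sublevel sets of $u$ are compact. Then the flow of $-\nabla u$ keeps $E$ inside a fixed compact set. Since $A\ge0$, the function $\Delta u$ does not increase along this flow. So the volume of the image of $E$ at time $s$ is at least $e^{\delta s}\operatorname{vol}(E)$, which is impossible.

Therefore $u$ is bounded above along some sequence with $|x_j|\to\infty$. We have $2u=|x|^2-|f(x)+tG(0)|^2$ and $|G(0)|=1$. It follows that $|f(x_j)|\ge|x_j|-t-o(1)$.

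Since $f$ is 1-Lipschitz, $R-\max_{|x|=R}|f|$ is nondecreasing in $R$. It is thus at most $t$ for every $R$, and letting $t\to1/|H|$ gives (5.1). For the hyperboloid this quantity tends to $1/|H|$. ∎

For $m\ge3$ and $n\ge2$ we do not know whether $A_H\ge0$ always holds. The obstacle is the term $\sum_s\operatorname{tr}(A_\eta A_s)A_s$ in (2.2), which for $\eta=\nu$ has no evident sign at the least eigenvalue of $A$. In this range (5.1) remains open, and (4.1) is the best estimate we have proved. We also do not know whether the alternative $\ell+\ell'=0$ in Theorem 4.2 can be dropped.
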